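\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Spec}{Spec}

\title{Weyl Laws for Open Baker's Maps by Column Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Z.~Li's Weyl upper bounds for the quantum open
baker's map of size $N$ and base $M$. The number of eigenvalues of modulus at
least $M^{-\nu}$ is $\mathcal O(N^\delta)$, where $\delta$ is the dimension of
the associated Cantor set, and it is at most $CN^\delta\nu^{s(1-\delta)}$ for
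$\nu\ge1$ when the cutoff is $s$-Gevrey. Both bounds come from conjugating the
map by an explicit diagonal matrix and summing the absolute values of the
entries in each column.
\end{abstract}

\maketitle

\section{Introduction}

The quantum open baker's map is a matrix whose eigenvalues model the resonances
of a chaotic scattering system. The fractal Weyl law predicts that the number
of these eigenvalues in a fixed annulus is governed by the dimension of the
trapped set. Li \cite{Li} proved the upper bound in this prediction, with no
loss in the exponent. The purpose of this paper is to give a simpler proof of
the two theorems of \cite{Li}.

Fix a \emph{base}, an \emph{alphabet}, and a \emph{cutoff},
\[
  M\in\{2,3,\dots\},\qquad
  \emptyset\ne\mathcal A\subset\{0,\dots,M-1\},\qquad
  \chi\in C_c^\infty((0,1);[0,1]).
\]
Let $\ell^2_N$ be the space of complex functions on $\{0,\dots,N-1\}$, and let
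$\F_N$ be the unitary matrix with entries $N^{-1/2}e^{-2\pi ijk/N}$. For $N=KM$
with $K\in\N$, the \emph{quantum open baker's map} is
\begin{equation}\label{eq:B}
  B_N=\sum_{a\in\mathcal A}\F_N^*\,\Pi_a^*\,\chi_K\F_K\chi_K\,\Pi_a
  \;:\;\ell^2_N\to\ell^2_N.
\end{equation}
Here $\Pi_a:\ell^2_N\to\ell^2_K$ is given by $\Pi_au(\ell)=u(\ell+aK)$, and
$\chi_K$ is multiplication by $\chi(\ell/K)$. In the position variable, the
underlying classical map sends $x\in(\frac aM,\frac{a+1}M)$ to $Mx-a$ if
$a\in\mathcal A$, and discards it otherwise. The associated Cantor set and its
dimension are
\[
  \mathcal C=\Big\{\sum_{r\ge1}a_rM^{-r}:\ a_r\in\mathcal A\Big\},
  \qquad \delta=\frac{\log|\mathcal A|}{\log M}\in[0,1].
\]
Counting eigenvalues with algebraic multiplicity, we set
\[
  \mathcal N_N(\nu)=\big|\Spec(B_N)\cap\{|\lambda|\ge M^{-\nu}\}\big|.
\]

\begin{theorem}[{\cite[Theorem 1]{Li}}]\label{thm:smooth}
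For every $\nu>0$ there is a constant $C=C(M,\chi,\nu)$ such that, for all
$N=KM$,
\[
  \mathcal N_N(\nu)\le CN^\delta.
\]
\end{theorem}

The idea of the proof is that the classical map multiplies the distance to
$\mathcal C$ by at least $M$. If we conjugate $B_N$ by a large power of a
regularized distance to $\mathcal C$, then all columns have bounded $\ell^1$
norm, and all but $\mathcal O(N^\delta)$ of them have small $\ell^1$ norm. A
product of $n$ eigenvalues is bounded by the product of the $n$ largest column
norms, so only $\mathcal O(N^\delta)$ eigenvalues can be large.

The same estimate tracks the dependence on $\nu$. For $s>1$, the cutoff $\chi$
is called \emph{$s$-Gevrey} if there is $A>0$ with
\begin{equation}\label{eq:gevrey}
  \sup|\chi^{(m)}|\le A^{m+1}(m!)^s\qquad\text{for all }m\ge0.
\end{equation}

\begin{theorem}[{\cite[Theorem 2]{Li}}]\label{thm:gevrey}
Fix $s>1$ and let $\chi$ be $s$-Gevrey. There is a constant $C=C(M,\chi,s)$
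such that, for all $\nu\ge1$ and all $N=KM$,
\[
  \mathcal N_N(\nu)\le CN^\delta\nu^{s(1-\delta)}.
\]
\end{theorem}

In \cite{Li} this is stated for sufficiently large $N$. The proof below needs
no such restriction.

Quantum baker's maps go back to Bal\'azs--Voros \cite{BV}, and
Nonnenmacher--Zworski \cite{NZ} proved a fractal Weyl law for an open version in
the Walsh quantization. For the model \eqref{eq:B} with $N$ a power of $M$,
Dyatlov--Jin \cite{DJ} obtained the bound
$\mathcal O(N^{\min(2\nu+2\delta-1,\,\delta)+\epsilon})$ for every $\epsilon>0$.
Li's proof refines their method. It iterates a propagation estimate about
$\log N/\log M$ times along a sequence of thickened Cantor sets, whose widths
are tuned separately for the two theorems. It then builds an approximate inverse
of $B_N-\lambda$, bounds a holomorphic determinant from above and below, and
applies Jensen's formula. More recently, Cunningham \cite{Cu} used a different
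determinant to improve the exponent of \cite{DJ} for small $\nu$, still with an
$\epsilon$ loss. From \cite{DJ,Li} we keep two elementary steps, Poisson
summation for the matrix entries and the covering of $\mathcal C$ by intervals,
and both are carried out below. We need no iteration, approximate inverse,
operator norm estimate, or complex analysis. Since we ignore the phases of the
matrix entries, we do not recover the smaller exponents of \cite{DJ,Cu}.

Our weight is the exponential of an escape function. The use of such weights
for fractal Weyl bounds is due to Sj\"ostrand \cite{Sj}. It was developed by
Sj\"ostrand--Zworski \cite{SZ} and, for open maps, by
Nonnenmacher--Sj\"ostrand--Zworski \cite{NSZ} and Arnoldi--Faure--Weich
\cite{AFW}. In those works the weight is a function on phase space and has to be
quantized. Ours depends only on position, so it is a diagonal matrix.
Localization in position alone, at the scale of the semiclassical parameter,
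appears in Guillop\'e--Lin--Zworski \cite{GLZ}. Counting resonances through
products of eigenvalues is also a known device, usually based on Weyl's
inequalities for singular values; see for instance Faure--Sj\"ostrand \cite{FS}.
We use instead a classical inequality for column sums, found in Schneider
\cite{Sc}. What we add is the observation that this weight and this inequality
reduce both theorems to one pointwise estimate, \eqref{eq:escape} below.

\section{Open quantum maps}

In this section we count the lattice points near the Cantor set and estimate the
columns of the conjugated map. Matrix indices $j,k$ range over
$\{0,\dots,N-1\}$.

\subsection{Preliminaries}

Extend $\chi$ by zero to $\R$, and fix $\varepsilon\in(0,\frac12)$ such that
$\supp\chi\subset[\varepsilon,1-\varepsilon]$. The Fourier transform
$\hat\chi(\xi)=\int e^{-2\pi ix\xi}\chi(x)\,dx$ decays rapidly, so for $t>0$ and
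$R\ge1$ the sum
\begin{equation}\label{eq:S}
  S(t,R)=\sum_{p\in\Z}\Big|\hat\chi\Big(\frac pM\Big)\Big|
  \Big(1+\frac{|p|}{\varepsilon R}\Big)^t
\end{equation}
is finite. It does not depend on $N$. We write
\[
  d(x)=\dist(x,N\mathcal C),\qquad x\in\R,
\]
for the distance on the real line to the dilated Cantor set
$N\mathcal C\subset[0,N]$.

\begin{lemma}\label{lem:count}
For $R\ge1$, at most $4MN^\delta R^{1-\delta}$ indices $k$ satisfy $d(k)\le R$.
\end{lemma}

\begin{proof}
If $R\ge N$, the bound exceeds $N$. Otherwise, let $m$ be the least integer with
$M^m\ge N/R$. Then $N\mathcal C$ is covered by
$|\mathcal A|^m=M^{m\delta}\le M(N/R)^\delta$ intervals of length
$NM^{-m}\le R$. The closed $R$-neighborhood of each contains at most
$3R+1\le4R$ integers.
\end{proof}

\subsection{One-step propagation with a weight}

Let $B_{jk}$ be the entries of $B_N$. Given $t>0$ and $R\ge1$, define a matrix
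$T$ by
\begin{equation}\label{eq:T}
  T_{jk}=\Big(\frac{R+d(k)}{R+d(j)}\Big)^tB_{jk}.
\end{equation}
It is conjugate to $B_N$ by a diagonal matrix, and so has the same eigenvalues.

\begin{proposition}\label{prop:columns}
For every $k$,
\[
  \sum_j|T_{jk}|\le\Big(\frac{R+d(k)}{R+Md(k)}\Big)^tS(t,R).
\]
In particular, the left side is at most $S(t,R)$ for all $k$, and at most
$(2/3)^tS(t,R)$ if $d(k)>R$.
\end{proposition}

\begin{proof}
1. Write $k=\ell+aK$ with $0\le\ell<K$. We may assume that $a\in\mathcal A$ and
$\ell/K\in[\varepsilon,1-\varepsilon]$, since otherwise the $k$-th column
vanishes. By \eqref{eq:B} and Poisson summation,
\begin{align*}
  B_{jk}
  &=\frac{e^{2\pi ija/M}}{\sqrt{NK}}\,\chi\Big(\frac\ell K\Big)
    \sum_{m\in\Z}e^{2\pi im(j-M\ell)/N}\chi\Big(\frac mK\Big)\\
  &=\frac{e^{2\pi ija/M}}{\sqrt M}\,\chi\Big(\frac\ell K\Big)
    \sum_{p\in P_j}\hat\chi\Big(\frac pM\Big),
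    \qquad P_j=M\ell-j+N\Z.
\end{align*}
Every $p\in P_j$ satisfies $|M\ell-j|\le|p|/\varepsilon$. This is clear for
$p=M\ell-j$. All other $p\in P_j$ have $|p|\ge\varepsilon N$, because
$M\ell\in[\varepsilon N,(1-\varepsilon)N]$ gives $|M\ell-j|\le(1-\varepsilon)N$.

\smallskip\noindent
2. The contraction $x\mapsto x/M+aK$ maps $N\mathcal C$ into itself and sends
$M\ell$ to $k$. Hence, for $p\in P_j$,
\begin{equation}\label{eq:escape}
  Md(k)\le d(M\ell)\le d(j)+|p|/\varepsilon.
\end{equation}
It follows that $R+Md(k)\le(R+d(j))\big(1+\frac{|p|}{\varepsilon R}\big)$, and
therefore
\[
  |T_{jk}|\le\Big(\frac{R+d(k)}{R+Md(k)}\Big)^t
  \sum_{p\in P_j}\Big|\hat\chi\Big(\frac pM\Big)\Big|
  \Big(1+\frac{|p|}{\varepsilon R}\Big)^t.
\]
The sets $P_0,\dots,P_{N-1}$ partition $\Z$, so summing over $j$ gives the
estimate. Since $M\ge2$, the ratio $(R+d(k))/(R+Md(k))$ is at most $1$, and it
is at most $2/3$ when $d(k)>R$.
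\end{proof}

\section{Weyl bounds}

We pass from columns to eigenvalues with the following inequality \cite{Sc}. The
proof given here is a version of the usual argument with compound matrices; see
Elsner--Hershkowitz--Schneider \cite{EHS}.

\begin{lemma}\label{lem:product}
Let $\lambda_1,\dots,\lambda_N$ be the eigenvalues of a complex $N\times N$
matrix $T$, listed in any order with algebraic multiplicity. For each
$1\le n\le N$ there are distinct indices $k_1,\dots,k_n$ such that
\[
  |\lambda_1\cdots\lambda_n|\le\prod_{r=1}^n\sum_j|T_{jk_r}|.
\]
\end{lemma}

\begin{proof}
Choose an invertible $Q$ such that $QTQ^{-1}$ is lower triangular with diagonal
$\lambda_1,\dots,\lambda_N$. The first $n$ rows of $Q$ form a matrix $U$ of rank
$n$ with $UT=\Lambda U$, where $\Lambda$ is an $n\times n$ matrix of determinant
$\lambda_1\cdots\lambda_n$. In terms of the columns $u_k$ of $U$, this reads
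$\Lambda u_k=\sum_jT_{jk}u_j$.

Choose $k_1,\dots,k_n$ to maximize $D=|\det(u_{k_1},\dots,u_{k_n})|$. Then
$D>0$, so these indices are distinct. By multilinearity,
\begin{align*}
  |\lambda_1\cdots\lambda_n|\,D
  &=|\det(\Lambda u_{k_1},\dots,\Lambda u_{k_n})|\\
  &\le\sum_{j_1,\dots,j_n}|T_{j_1k_1}\cdots T_{j_nk_n}|\,
     |\det(u_{j_1},\dots,u_{j_n})|
   \le D\prod_{r=1}^n\sum_j|T_{jk_r}|.\qedhere
\end{align*}
\end{proof}

Both theorems follow from the next bound by choosing $t$ and $R$.

\begin{proposition}\label{prop:weyl}
Suppose that $\nu>0$, $t>0$, and $R\ge1$ satisfy
\begin{equation}\label{eq:condition}
  (2/3)^{t/2}S(t,R)<M^{-\nu}.
\end{equation}
Then $\mathcal N_N(\nu)\le8MN^\delta R^{1-\delta}$ for all $N=KM$.
\end{proposition}

\begin{proof}
Suppose that $n=\mathcal N_N(\nu)>8MN^\delta R^{1-\delta}$. Apply
Lemma~\ref{lem:product} to the matrix \eqref{eq:T} and its $n$ eigenvalues of
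modulus at least $M^{-\nu}$. By Lemma~\ref{lem:count}, at least $n/2$ of the
distinct indices $k_r$ satisfy $d(k_r)>R$. Proposition~\ref{prop:columns} then
gives
\[
  M^{-\nu n}\le|\lambda_1\cdots\lambda_n|\le(2/3)^{tn/2}S(t,R)^n,
\]
which contradicts \eqref{eq:condition}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:smooth}}

Let $S_0=\sum_{p\in\Z}|\hat\chi(p/M)|$, and choose $t>0$ with
$(2/3)^{t/2}S_0<M^{-\nu}$. By dominated convergence in \eqref{eq:S}, we have
$S(t,R)\to S_0$ as $R\to\infty$. Thus \eqref{eq:condition} holds for some
$R=R(M,\chi,\nu)$, and Proposition~\ref{prop:weyl} gives the theorem.\qed

\subsection{Proof of Theorem \ref{thm:gevrey}}

We first recall the Fourier decay of a Gevrey cutoff. Integrating by parts $m$
times and using \eqref{eq:gevrey} gives $|\hat\chi(\xi)|\le A(Am^s/|\xi|)^m$.
With $m=\lfloor(|\xi|/(eA))^{1/s}\rfloor$ this yields
$|\hat\chi(\xi)|\le Ae^{-m}$, which also holds when $m=0$. Hence there is $c>0$
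such that
\[
  S_1=\sum_{p\in\Z}|\hat\chi(p/M)|\,e^{c|p|^{1/s}}<\infty.
\]
Define $t_0>0$ by $(3/2)^{t_0/2}=M(1+S_1)$, choose $R_0\ge1$ with
$st_0(\varepsilon R_0)^{-1/s}\le c$, and put
\[
  t=t_0\nu,\qquad R=R_0\nu^s.
\]
For $x\ge0$ we have $1+x\le(1+x^{1/s})^s\le\exp(sx^{1/s})$, so
\[
  \Big(1+\frac{|p|}{\varepsilon R}\Big)^t
  \le\exp\big(st_0(\varepsilon R_0)^{-1/s}|p|^{1/s}\big)\le e^{c|p|^{1/s}}.
\]
Thus $S(t,R)\le S_1$. Since $\nu\ge1$,
\[
  (2/3)^{t/2}S(t,R)\le M^{-\nu}\frac{S_1}{(1+S_1)^\nu}<M^{-\nu}.
\]
Proposition~\ref{prop:weyl} now gives
$\mathcal N_N(\nu)\le8MR_0\,N^\delta\nu^{s(1-\delta)}$, and $R_0$ depends only
on $M$, $\chi$, and $s$.\qed

\end{document}
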